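\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}

\begin{document}

\title{Holographic and black hole entropies of brane-world Universes
in general higher derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A critical brane in an AdS black hole background is studied for a
gravitational action with arbitrary powers of the Riemann tensor and of its
covariant derivatives, to all orders in the couplings. The boundary terms are
constructed, and the mass dependence of the brane equation is determined from
the black hole metric. The holographic (Hubble) entropy at horizon crossing
is compared with the black hole entropy. It is proved that a local choice of
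brane action can make them coincide for all masses if and only if one number
$\gamma$ equals unity. In five dimensions $\gamma$ is the ratio of the two
central charges of the dual theory. There the leading trace of the effective
brane stress tensor is also found in closed form. For $R^2$-gravity with a
Riemann tensor square term no admissible boundary term reconciles the
entropies. The thermodynamics of this model is given through third order in
its couplings.
\end{abstract}

\maketitle

\section{Introduction}

In the brane-world picture \cite{RS} the expansion of the Universe is the
motion of a wall through a higher dimensional space. When that space is an
AdS black hole (BH), cosmology and BH thermodynamics become closely linked. In
Einstein gravity the brane obeys the Friedmann-Robertson-Walker (FRW)
equation with radiation. At the moment when it crosses the horizon, the
holographic (Hubble) entropy of Verlinde \cite{EV} equals the BH entropy
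\cite{SV}.

Any effective gravitational action also contains higher derivative (HD)
terms, so one would like to know whether this relation survives them.
Nojiri, Odintsov and Ogushi found that it survives the squares of the scalar
and Ricci curvatures \cite{NOO1}. They then added
$cR_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ in five dimensions \cite{NOO}. To
first order in $c$ the effective matter on the brane acquired a trace and the
two entropies became different. They suggested that the first effect is
responsible for the second, and asked what the difference measures.

Later work on this question has concerned special models. For Gauss-Bonnet
(GB) gravity the BH thermodynamics \cite{GBBH} and the junction condition
\cite{GBJ} are known exactly. The mismatch of the entropies was discussed in
\cite{CN}. Gregory and Padilla \cite{GP} showed that the radiation picture
holds far from the horizon and fails near it. Ogushi and Sasaki \cite{OS}
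found first order agreement at high temperature. They extended it to finite
temperature by letting the tension depend on the BH radius, and raised the
possibility that exact agreement can be recovered. Brane equations are now
also available for Lovelock and quasi-topological gravities
\cite{BCHM,SYC}, whose reduced field equations are of second order. For
general actions, BH thermodynamics has been computed to first and second
order in the couplings \cite{RSa,NNLO}.

Here we treat an arbitrary HD action, including covariant derivatives of the
curvature, in any bulk dimension from four upwards and to all orders in the
couplings. We also allow arbitrary local curvature terms on the brane. This
matters because such terms change the Hubble entropy, so that a mismatch
found for one brane action need not be a property of the bulk theory. Our
main result is that there is exactly one obstruction to removing it. In five
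dimensions, {\it the two entropies can be made equal for all masses if and
only if the two central charges are equal}. The ratio of the central charges
can be read off from the mismatch by Eq.~(\ref{inverse}). The first order
trace of \cite{NOO} is replaced by the all order formula (\ref{trace}).

We proceed in the following order. Section II constructs the black hole and
section III specifies the boundary terms. Thermodynamics is the subject of
section IV. In section V the brane equation is derived from the BH metric,
and in section VI it is written in FRW form. The entropies are compared in
section VII. Section VIII treats $R^2$-gravity and Lovelock gravity, and the
last section discusses the scope of the results. The existence of the
boundary terms is proved in the Appendix.

\section{AdS black hole in general higher derivative gravity}

Let the brane have dimension $d=n+1$ with $n\geq2$. The bulk action is
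\be
\label{action}
S=\int d^{n+2}x\sqrt{-g}\Big\{\frac{R}{\kappa^2}-\Lambda
+\sum_{m\geq1}\epsilon^mL_m\Big\}\ .
\ee
Each $L_m$ is a finite sum of complete metric contractions of Riemann tensors
and their covariant derivatives. We regard the AdS radius $l$ as given, so
that the vacuum equation fixes $\Lambda$. Unless stated otherwise, all
results are identities between formal power series in $\epsilon$.

Take the metric
\be
\label{metric}
ds^2=-N(r)^2f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Sigma_k^2\ ,
\ee
where $\Sigma_k$ is a compact $n$ dimensional space of sectional curvature
$k=0,\pm1$ and volume $V_n$. (The $k$ of \cite{NOO} is $n-1$ times ours.)
With a mass parameter $\mu$, define
\be
x=\frac{kl^2}{r^2}\ ,\quad w=\frac{\mu l^2}{r^{n+1}}\ ,\quad
F=\frac{l^2f}{r^2}\ ,\quad
\cD=r\partial_r=-2x\partial_x-(n+1)w\partial_w\ .
\ee
Let $\cA$ be the ring of power series in $\epsilon$ whose coefficients are
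polynomials in $x$ and $w$. We will show that the field equations have a
unique solution of the form
\be
\label{sol}
F=1+x-w+w^2P_1\ ,\qquad N=1+w^2P_2\ ,\qquad P_1,P_2\in\epsilon\cA\ ,
\ee
with the same $P_1,P_2$ for every $k$.

Let $\sigma_{\mu\nu}$ be the projector on $\Sigma_k$ and
$v_\mu=l\nabla_\mu\ln r$, so that $v^2=F$. For $\Phi\in\cA$ one has
\begin{align}
l\nabla_\mu\Phi&=v_\mu\cD\Phi\ ,\qquad
l\nabla_\rho\sigma_{\mu\nu}=-\sigma_{\rho\mu}v_\nu-\sigma_{\rho\nu}v_\mu\ ,
\nonumber\\
l\nabla_\mu v_\nu&=\big(F+\tfrac12\cD F+F\cD\ln N\big)(g-\sigma)_{\mu\nu}
+F\sigma_{\mu\nu}-(1+\cD\ln N)v_\mu v_\nu\ .
\end{align}
The polynomials in $g,\sigma,v$ with coefficients in $\cA$ are therefore
closed under contraction and differentiation. The Riemann tensor is such a
polynomial, since it is built from $N^{-1}[(N^2f)'/N]'$,
$\nabla_\mu\nabla_\nu r/r$ and $(k-f)/r^2$. Hence the field equation tensor
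has the form
$l^2\cE_{\mu\nu}=\cE_1(g-\sigma)_{\mu\nu}+\cE_2v_\mu v_\nu+\cE_3\sigma_{\mu\nu}$
with $\cE_i\in\cA$. Its Einstein part gives
\be
\label{E12}
\cE_1=\frac n2(n+1+\cD)(F-1-x)+\cO(\epsilon)\ ,\qquad
\cE_2=n\cD\ln N+\cO(\epsilon)\ .
\ee
By the Bianchi identity, $\cE_1=\cE_2=0$ implies $\cE_3=0$.

Start from $P_1=P_2=0$. This is an Einstein metric whose Weyl tensor $W$ is
proportional to $w$. The part of $\cE_{\mu\nu}$ without $W$ vanishes by the
choice of $\Lambda$. A term linear in $W$ is a contraction of $\nabla^jW$
with at most two free indices. Since $W$ is traceless, one of its indices is
contracted with a derivative. We commute this derivative until it acts
directly on $W$, and use $\nabla^\mu W_{\mu\nu\rho\sigma}=0$. The commutators
give terms quadratic in $W$ and linear terms with smaller $j$. By induction
on $j$, it follows that $\cE_1,\cE_2\in\epsilon w^2\cA$.

Suppose now that $\cE_1,\cE_2\in\epsilon^mw^2\cA$. On a monomial $w^ix^j$ the
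two operators in (\ref{E12}) have the eigenvalues
\be
n+1+\cD=-(n+1)(i-1)-2j\ ,\qquad \cD=-(n+1)i-2j\ ,
\ee
which are nonzero for $i\geq2$. So there is a unique polynomial correction of
$P_1,P_2$ at order $\epsilon^m$ after which
$\cE_1,\cE_2\in\epsilon^{m+1}w^2\cA$. This proves (\ref{sol}).

Thus the spherical, flat and hyperbolic black holes are described by the same
polynomials. An identity between these polynomials may be checked for $k=-1$
and then used for $k=1$.

\section{Boundary terms in bulk higher derivative gravity}

We keep the region inside the brane. Gluing a mirror copy doubles the mass,
the BH entropy and the inverse Newton constant of the brane, and changes none
of the ratios below.

We use the following results of Wald and Iyer \cite{IW}. The Lagrangian form
satisfies $\delta{\bf L}={\bf E}\,\delta g+d\theta(\delta g)$. Put
$\omega(\delta_1,\delta_2)=\delta_1\theta(\delta_2g)-\delta_2\theta(\delta_1g)$.
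For any vector field $\zeta$, and for variations among solutions,
\be
\label{IW}
\theta({\cal L}_\zeta g)-\zeta\cdot{\bf L}=dQ_\zeta\ ,\qquad
\omega(\delta,{\cal L}_\zeta)=d\big(\delta Q_\zeta-\zeta\cdot\theta(\delta g)\big)\ ,
\ee
where $\theta$ and the Noether charge $Q_\zeta$ are local and covariant.

Let $q_{ij}$ be the induced metric, $D_i$ its connection and $\bar R_{ijkl}$
its curvature. Let $K_{ij}$ be the extrinsic curvature and
\be
\chi_{ij}=K_{ij}-q_{ij}/l\ .
\ee
We call $\chi_{ij}$, $\bar R_{ijkl}$ and their $D$-derivatives {\it small},
because they vanish on the flat brane in pure AdS. A tensor is {\it local} if
at each order in $\epsilon$ it is a polynomial in the small tensors,
contracted with $q_{ij}$. This includes all bulk curvatures on the brane,
since the Gauss-Codazzi and field equations eliminate normal derivatives
order by order.

Add to (\ref{action}) a term $\int d^dx\sqrt{-q}\,B$, where $B$ is local and
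reduces at $\epsilon=0$ to the Gibbons-Hawking term with critical tension,
$2(K^i_i-n/l)/\kappa^2$. We call $B$ {\it admissible} if it gives a Dirichlet
variational principle in the following sense. For variations among bulk
solutions, in Gaussian normal coordinates attached to the brane,
\be
\label{adm}
\theta+\delta(\sqrt{-q}\,B)=-\tfrac12\sqrt{-\hat q}\;\Pi^{ij}\delta\hat q_{ij}+dC\ .
\ee
Here $C$ is local and linear in the variation, $\Pi^{ij}$ and $\hat q_{ij}$
are local, and we require:
\begin{itemize}
\item $\Pi^{ij}=0$ on the flat brane, which means that the tension is critical;
\item $\hat q_{ij}-q_{ij}$ is $\cO(\epsilon)$ and at least quadratic in the
small tensors.
\end{itemize}
The Gibbons-Hawking and Myers terms \cite{GBJ} satisfy (\ref{adm}) with
$\hat q=q$. Perturbative boundary terms for four derivative actions were
studied in \cite{CLS}. With the freedom $\hat q\neq q$, an admissible $B$
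exists for every action (\ref{action}), as shown in the Appendix. It remains
admissible when any $\cO(\epsilon)$ curvature invariant of $\hat q$ is added
to the brane Lagrangian.

The equation of an empty brane is $\Pi^{ij}=0$. At lowest order
$\Pi_{ij}=2(\chi_{ij}-q_{ij}\chi)/\kappa^2$, where $\chi=\chi^i_i$. Inserting
a compactly supported tangential diffeomorphism in (\ref{adm}) and using
(\ref{IW}), we find that $\Pi^{ij}$ is conserved with respect to $\hat q$.

In pure AdS, conservation and the Codazzi equation force the term of
$\Pi_{ij}$ that is linear in $\chi_{ij}$ and free of derivatives to be a
multiple of $\chi_{ij}-q_{ij}\chi$. By the Gauss equation this combination is
$l\bar G_{ij}/(n-1)$ to first order, where $\bar G_{ij}$ is the Einstein
tensor of the brane. So at low energies
\be
\label{kd}
\Pi_{ij}=\frac{2}{\kappa_d^2}\bar G_{ij}+\cdots\ .
\ee
Since brane matter enters as $\Pi_{ij}=T_{ij}$, this defines the
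gravitational coupling $\kappa_d^2$ measured on the brane.

\section{Thermodynamics of the bulk black hole to all orders}

With $\xi=\partial_t$, the mass is given by
$\delta E=\oint(\delta Q_\xi-\xi\cdot\theta)$ on any surface of constant $t$
and $r$. In the static orthonormal frame at large $r$, the components of
$\delta g$ and its derivatives are $\delta w$ times power series in $x,w$.
Those of $\xi$ and its derivatives are $r$ times such series, and the area is
$V_nr^n$. So $\delta E/\delta\mu$ is a power series in $x,w$. It is
independent of $r$ by (\ref{IW}), and therefore constant. We write
\be
\label{mass}
E=\frac{nV_n\mu}{\tilde\kappa^2}\ ,
\ee
which defines the effective bulk coupling
$\tilde\kappa^2=\kappa^2+\cO(\epsilon)$.

At the horizon $r=r_H$, introduce
\be
y=1+\frac{kl^2}{r_H^2}\ .
\ee
Iteration of $F=0$ gives $w=h(y)=y+\cO(y^2)$. The temperature is $Nf'/4\pi$.
The Wald entropy density is $\delta{\bf L}/\delta R_{\mu\nu\rho\sigma}$
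contracted with two binormals, and belongs to $\cA$ by section II. Hence
\be
\label{thermo}
E=\frac{nV_nr_H^{n+1}}{\tilde\kappa^2l^2}h(y)\ ,\qquad
T=\frac{r_H}{4\pi l^2}\vartheta(y)\ ,\qquad
\cS=\frac{4\pi V_nr_H^n}{\tilde\kappa^2}s(y)\ ,
\ee
where {\it $h$, $\vartheta$ and $s$ are polynomials at each order in
$\epsilon$}. Here $\vartheta=N\cD F$ at the horizon, so that
$\vartheta(0)=2$.

The first law $dE=Td\cS$ \cite{IW} becomes
\be
\label{first}
n\left[(n+1)h+2(1-y)h'\right]=\vartheta\left[ns+2(1-y)s'\right]\ .
\ee
Define $\gamma=1/s(0)$. At $y=0$, Eq.~(\ref{first}) gives
$s'(0)=\frac n2(1-1/\gamma)$, that is,
\be
\label{sexp}
s(y)=\frac1\gamma\left[1+\frac n2(\gamma-1)y+\cO(y^2)\right]\ .
\ee

The point $y=0$ is the massless hyperbolic BH, which is locally pure AdS. So
$4\pi/(\gamma\tilde\kappa^2)$ is the Wald entropy per unit area in pure AdS,
and $\gamma$ depends on the bulk theory alone. In the AdS/CFT dictionary this
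entropy density measures the Euler central charge, while $1/\tilde\kappa^2$
measures the stress tensor two point function \cite{central}. In five
dimensions this means
\be
\label{ca}
\gamma=c_{\rm CFT}/a_{\rm CFT}\ .
\ee
Eq.~(\ref{ca}) interprets our results and is not used to derive them.

It follows from (\ref{thermo}) that the entropy cannot have the pole found in
\cite{NOO}. That pole comes from the sign of the $c\mu^2/r^8$ term in the
on-shell action used there. With this sign corrected, the free energy of
\cite{NOO} gives the Wald entropy.

Eq.~(\ref{thermo}) has one more consequence. For $n\geq3$ there is a
quasi-topological density at each curvature order $j$ \cite{BCHM}. With
couplings $\alpha_j$ and $\psi=k/r_H^2$, the black holes of such a theory have
\be
E=V_nr_H^{n+1}\sum_{j\geq0}(n+2-2j)\alpha_j\psi^j\ ,\qquad
\cS=4\pi V_nr_H^n\sum_{j\geq1}j\alpha_j\psi^{j-1}\ .
\ee
Around Einstein gravity, a shift of $\alpha_j$ by $\epsilon^m$ changes $E$ at
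fixed $\cS$ by $\delta E-T\delta\cS$. This is $\epsilon^mV_nr_H^{n+1}$ times a
polynomial in $\psi$ of degree $j$, with leading coefficient
$n+2-j(n+1)\neq0$. These polynomials form a basis. By (\ref{thermo}),
$E/\cS^{(n+1)/n}$ is a polynomial in $k\cS^{-2/n}$ at each order, so it can
be matched order by order. Hence {\it every theory (\ref{action}) with
$n\geq3$ has the same function $E(\cS)$ as some quasi-topological gravity}.
This is the static thermodynamic consequence of the conjecture of
\cite{BCMM}, here with any number of covariant derivatives. We do not claim
the conjectured equivalence of the actions.

\section{Brane equation from the black hole metric}

Let the brane follow $r(\tau)$ with proper time $\tau$, and put $H=\dot r/r$
and $V=V_nr^n$. Write $\cK/l=\sqrt{f+\dot r^2}/r$ for the spatial eigenvalue
of $K^i_j$. Then
\be
\label{kin}
X\equiv l^2H^2+x=\cK^2-F+x\ ,\qquad
lK^\tau_\tau=\cK+\cD\cK+\cK\,\cD\ln N\ .
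\ee
Let $\varrho$ be the energy density of $\Pi^{ij}$ in the metric $\hat q$. By
conservation, the only independent equation for a moving brane is
$\varrho=0$.

Suppose that $\cK\in\cA$. Then the components of $\chi_{ij}$ and
$\bar R_{ijkl}$ lie in $\cA$, as do $H^2$ and $\dot H=\cD(H^2)/2$. Since
$d/d\tau=H\cD$, the components of every local tensor are polynomials in $H$
over $\cA$. By time reversal $\varrho$ is even in $H$, so $\varrho\in\cA$.
Moreover
\be
\label{iter}
\varrho=\frac{2n}{\kappa^2l}(\cK-1)+\cO(\epsilon)\ .
\ee
Therefore $\varrho=0$ has a unique perturbative solution, found by iteration,
and this solution lies in $\cA$. At $w=0$ it is the flat brane $\cK=1$. Hence
\be
\label{XA}
\cK\in\cA\ ,\qquad X\in w\cA\ .
\ee

We next determine how $\varrho$ depends on the mass, without imposing
$\varrho=0$. Write
$\hat q=-\hat e(\eta)^2d\eta^2+\hat r(\eta)^2d\Sigma_k^2$ and
$\hat V=V_n\hat r^n$, and use unhatted letters for $q$. Given $\hat q$ and
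$E$, the trajectory with $\cK>0$ is fixed up to a time translation. Along a
segment outside the horizon, the elapsed bulk time is
\be
\Delta t[\hat q;E]=\int d\eta\,\frac{\sqrt{fe^2+(dr/d\eta)^2}}{Nf}\ .
\ee

Let $\delta_1$ vary $E$ at fixed $\hat q$. Let $\delta_2$ vary $\hat e$ in
the interior of the segment, at fixed $\hat r$ and $E$. By (\ref{adm}), the
integral of $\omega(\delta_1,\delta_2)$ over the segment is
$\int d\eta\,\hat V\,\delta_1\varrho\,\delta_2\hat e$. The form $C$ does not
contribute, because $\delta_2g$ vanishes near both ends.

On the other hand, $\delta_2$ only moves the brane in a fixed black hole. So
$\delta_2g={\cal L}_\zeta g$, with $\zeta=0$ near the initial end and
$\zeta=(\delta_2\Delta t)\,\xi$ near the final end. By (\ref{IW}) and Stokes'
theorem the same integral equals $-\delta_1E\,\delta_2\Delta t$. The sign
depends only on orientations, and can be read from (\ref{iter}) at
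$\epsilon=0$. Comparing the two expressions and integrating over the mass, we
obtain
\be
\label{master}
\varrho[\hat q;E]=\varrho[\hat q;0]
-\frac1{\hat V}\int_0^EdE'\,\frac{\delta\Delta t[\hat q;E']}{\delta\hat e}\ .
\ee
When $\hat q=q$ this reads
\be
\label{master2}
\varrho[q;E]=\varrho[q;0]
-\frac1V\int_0^E\frac{dE'}{N(r;E')\sqrt{f(r;E')+\dot r^2}}\ .
\ee
For a static wall, (\ref{master2}) is the known relation between quasilocal
energy and mass \cite{BY}. For a moving brane it agrees with the junction
condition of \cite{BCHM,SYC} in the models treated there. Its use for us is
that it needs no explicit form of the action or of the junction condition.

\section{FRW equation and the trace of the brane stress tensor}

We first find the term of $X$ that is linear in $w$. Take $k=-1$ and try
$X=\lambda w$ with constant $\lambda$. At $w=0$ this is the flat brane in
Milne coordinates. To first order around it $\hat q$ equals $q$, so
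(\ref{master2}) applies, and its last term is $-lE/(rV)$.

To find $\varrho[q;0]$ we embed the same metric in pure AdS. There
$\cK=\sqrt{1+X}$, and (\ref{kin}) gives
\be
\chi^i_j=\frac X{2l}\,{\rm diag}(-n,1,\ldots,1)+\cO(w^2)\ .
\ee
This tensor is traceless and obeys the Codazzi equation. To first order
derivatives commute, so every $D\cdots D\chi_{ij}$ is totally symmetric and
traceless. No term with derivatives can then contribute to a tensor of rank
two. Only (\ref{kd}) remains, and
$\varrho[q;0]=n(n-1)X/(\kappa_d^2l^2)$.

The trial function therefore solves $\varrho=0$ modulo $w^2$ for one value of
$\lambda$. The iteration (\ref{iter}) is unique modulo $w^2$ as well. We
conclude that for every $k$
\be
\label{lin}
X-\lambda w\in w^2\cA\ ,\qquad
\lambda=\frac{l\kappa_d^2}{(n-1)\tilde\kappa^2}\ ,
\ee
or equivalently
\be
H^2=-\frac k{r^2}+\frac{\kappa_d^2}{n(n-1)}\frac{\tilde E}V+\cO(\mu^2)\ ,
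\qquad \tilde E=\frac lrE\ .
\ee
For GB gravity this was shown in \cite{GP}. It is essential below that
(\ref{lin}) has no terms $x^jw$ with $j\geq1$, so that it can be used at the
horizon.

In five dimensions ($n=3$) the coefficient of $w^2$ is also universal. It can
be computed at $k=0$. Give weight one to $H$ and $d/d\tau$, and weight two to
$w$. Small tensors have weight at least two, so $\hat q-q$ has weight at
least four. Both terms on the right of (\ref{master}) start at weight two.
Hence (\ref{master2}) is valid up to weight six. With $X=l^2H^2$, its
integral term is
\be
\label{int}
\frac3{\tilde\kappa^2l}\int_0^w\frac{dw'}{\sqrt{1+X-w'}}
=\frac3{\tilde\kappa^2l}\Big(w-\frac12Xw+\frac14w^2\Big)
\ee
to this accuracy.

For $\varrho[q;0]$ we compare with Einstein gravity of the same radius $l$
and coupling $\gamma\tilde\kappa^2$. The idea is that of the universal
derivation of the Euler anomaly in \cite{ISTY}. In pure AdS the charge
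$Q_\xi$ of a Killing vector is linear in $\xi$ and $\nabla\xi$, with
invariant coefficients. It is therefore a multiple of the Komar form, and the
multiple is fixed by the Wald entropy density. So $Q_\xi$ is the same in the
two theories. By (\ref{IW}), so is the value of ${\bf L}$.

For the variation $\delta_2={\cal L}_\zeta$ of section V, $\zeta$ is Killing
near both ends. The first identity in (\ref{IW}) then shows that $\int\theta$
is the same in the two theories. Their expressions for $\varrho[q;0]$ thus
differ only by the variation of the difference of their boundary terms.

In pure AdS the Gauss equation expresses $\chi_{ij}$ as a series in the
intrinsic curvature. Through weight four, the difference of the boundary
terms is therefore a combination of $1$, $\bar R$ and curvature squares, up
to a total derivative. The constant is absent, because both tensions are
critical. The $\bar R$ term only affects $\kappa_4^2$. On a four dimensional
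FRW metric the GB invariant and the square of the Weyl tensor have zero
variation. Finally, every term in the variation of $\bar R^2$ contains
$\bar R$ or its derivatives. On the solution (\ref{lin}) we have
$\bar R=\cO(w^2)$, so this variation has weight six.

The Einstein expression is $6(\sqrt{1+X}-1)/(\gamma\tilde\kappa^2l)$. Its
$X^2$ term is thus unchanged, and on the solution
\be
\label{vac}
\varrho[q;0]=\frac3{\tilde\kappa^2l}\Big(\frac X\lambda-\frac{X^2}{4\gamma}\Big)+\cO(w^3)\ .
\ee
Equating (\ref{int}) and (\ref{vac}), and restoring $k$ by (\ref{lin}), we get
\be
\label{frw}
H^2=-\frac k{r^2}+\lambda\frac\mu{r^4}
+\frac{\lambda l^2}4\Big(1-2\lambda+\frac{\lambda^2}\gamma\Big)\frac{\mu^2}{r^8}
+\cO(r^{-10})\ .
\ee

As in \cite{NOO}, define an effective density and pressure by the ordinary
FRW equations. Then $\rho=6X/(\kappa_4^2l^2)$ and $p=-\rho-\cD\rho/3$, and
\be
\label{trace}
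-\rho+3p=\frac{3l^3}{\tilde\kappa^2}
\Big[(\lambda-1)^2+\lambda^2\Big(\frac1\gamma-1\Big)\Big]\frac{\mu^2}{r^8}
+\cO(r^{-10})\ .
\ee
Hence, {\it in every five dimensional HD gravity and to all orders, the
leading trace is fixed by $l$, $\tilde\kappa$, $\gamma$ and the brane Newton
constant}. No other bulk or brane coupling enters it.

\section{Holographic entropy and black hole entropy}

The Hubble entropy is \cite{EV,NOO}
\be
\tilde\cS=\frac{4\pi(n-1)HV}{\kappa_d^2}\ .
\ee
We evaluate it when the expanding brane crosses the horizon. There $F=0$, so
$lH=\cK$. By (\ref{thermo}) and (\ref{lin}),
\be
\label{ratio0}
\cR(y)\equiv\frac{\tilde\cS}{\cS}=\frac{\cK}{\lambda\,s(y)}\ ,
\ee
with $\cK$ taken at $x=y-1$, $w=h(y)$. By (\ref{XA}), $\cR$ is a polynomial
in $y$ at each order in $\epsilon$, and it is the same for every $k$.

At the horizon, (\ref{kin}) and (\ref{lin}) give
$\cK^2=1+(\lambda-1)y+\cO(y^2)$. Together with (\ref{sexp}) this yields
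\be
\label{ratio}
\cR(y)=\frac\gamma\lambda
\Big\{1+\frac12\big[(\lambda-1)-n(\gamma-1)\big]y+\cO(y^2)\Big\}\ .
\ee
The brane action enters these two coefficients only through $\lambda$.
Eliminating it, we find
\be
\label{inverse}
\gamma=\frac{(n-1)\cR(0)-2\cR'(0)}{n\cR(0)-1}\ .
\ee
So the mismatch determines $\gamma$, whichever admissible boundary term is
used.

Suppose that $\tilde\cS=\cS$ on an interval of horizon radii, for $k=1$ or
for $k=-1$. By polynomiality $\cR=1$ identically. Since $n\geq2$,
Eq.~(\ref{inverse}) gives $\gamma=1$, and then (\ref{ratio}) gives
$\lambda=1$. The same argument holds modulo any power of $\epsilon$. The
mismatch therefore appears no later than the first order at which
$\gamma\neq1$.

Conversely, let $\gamma=1$ and start from any admissible $B$. A brane term
$\epsilon^m\sqrt{-\hat q}\,\bar R[\hat q]$ shifts $1/\kappa_d^2$ by
$\epsilon^m$, so we can arrange that $\lambda=1$. By (\ref{ratio}), the first
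remaining discrepancy has the form
$\cR=1+\epsilon^m\Delta(y)+\cO(\epsilon^{m+1})$, where $\Delta$ is a
polynomial divisible by $y^2$.

Now add the brane term $\epsilon^m\sqrt{-\hat q}\,\bar R\,\Phi$, where $\Phi$
is a scalar at least quadratic in the curvature of $\hat q$. This changes
neither $\lambda$ nor the tension. Its effect at order $\epsilon^m$ can be
computed on the lowest order solution, where $X=w$ and $\bar R=0$:
\be
\delta\varrho=2\epsilon^m\big(\Phi\,\bar G_{\tau\tau}+nH\dot\Phi\big)
=\frac{n\epsilon^m}{l^2}\big[(n-1)w\Phi+2(w-x)\cD\Phi\big]\ .
\ee
By (\ref{iter}) and (\ref{ratio0}), $\Delta$ changes by a fixed nonzero
multiple of the last bracket, taken at $w=y$, $x=y-1$.

On this solution the trace of the $j$-th power of the Ricci tensor is a
nonzero multiple of $[n+(-n)^j]w^j$. Also
\be
l^2D^iD_i\,w^2=(n+1)w^2\big[2(n+3)x-(3n+5)w\big]\ .
\ee
So both $\Phi=w^j$ with $j\geq2$ and $\Phi=xw^2$ are available. They produce,
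respectively,
\be
p_j=y^j\big[(n-1)y-2j(n+1)\big]\ ,\qquad
p_*=y^2(y-1)\big[(n-1)y-4(n+2)\big]\ .
\ee
One checks that $p_*-p_3-p_2=4(2n+3)y^2$. The $p_j$ then give
$y^3,y^4,\ldots$ in turn. Thus every $\Delta$ divisible by $y^2$ can be
cancelled by finitely many brane terms. Induction on $m$ gives $\cR=1$.

We have proved the main result. {\it For any action (\ref{action}), an
admissible boundary term with $\tilde\cS=\cS$ for all spherical (or all
hyperbolic) black holes exists if and only if $\gamma=1$. When it exists, the
equality holds for every $k$.}

In five dimensions, equality of the entropies requires $\lambda=\gamma=1$,
and then the bracket in (\ref{trace}) vanishes. A nonzero $\mu^2/r^8$ trace
therefore always forces a mismatch. In this precise sense the connection
proposed in \cite{NOO} holds in every HD gravity.

\section{$R^2$-gravity and Lovelock gravity}

Consider the five dimensional model of \cite{NOO}, with the HD terms
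$aR^2+bR_{\mu\nu}R^{\mu\nu}+cR_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. Put
$Z_{\mu\nu}=R_{\mu\nu}+4g_{\mu\nu}/l^2$ and $Z=Z^\mu_\mu$. Up to a constant,
the Lagrangian is
\be
\label{split}
\Big(\frac1{\kappa^2}-\frac{40a+8b-8c}{l^2}\Big)R+c\,L_{\rm GB}
+(a-c)Z^2+(b+4c)Z_{\mu\nu}Z^{\mu\nu}\ .
\ee
Without the last two terms, the known GB solution \cite{GBBH} has $N=1$ and
\be
\label{GB}
z+\nu z^2=w\ ,\qquad s=1-4\nu+6\nu y\ ,
\ee
where $z=1+x-F$ and
\be
\frac1{\tilde\kappa^2}=\frac1{\kappa^2}-\frac{40a+8b-4c}{l^2}\ ,\qquad
\nu=\frac{2c\tilde\kappa^2}{l^2}\ .
\ee
The last two terms of (\ref{split}) contribute to $\theta$ and $Q$ in
proportion to $Z_{\mu\nu}=\cO(w^2)$. They affect neither $\tilde\kappa$ nor
$s(0)$. So, to all orders in $a,b,c$,
\be
\label{gR2}
\gamma=\frac1{1-4\nu}
=\frac{l^2-\kappa^2(40a+8b-4c)}{l^2-\kappa^2(40a+8b+4c)}\ ,
\ee
in agreement with (\ref{ca}) and the known anomaly \cite{anom}.

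Hence, {\it for $c\neq0$ no admissible boundary term makes the entropies
agree}. This covers GB gravity, and answers the question of \cite{OS} in the
negative for critical branes. By contrast, corrections at least cubic in the
Weyl tensor change $\theta$ and $Q$ only at $\cO(w^2)$. They leave
$\gamma=1$, and agreement can be restored. To first order, (\ref{trace}) and
(\ref{gR2}) give $-48c\kappa^2\mu^2/(\kappa_4^2r^8)$, which is the trace found
in \cite{NOO}.

The form (\ref{split}) also gives the thermodynamics through third order in
$a,b,c$. On the solution (\ref{GB}), with no sum over $i$,
\be
l^2Z^t_t=l^2Z^r_r=\tfrac12(\cD+2)(\cD+4)z\simeq-12\nu w^2\ ,\qquad
l^2Z^i_i=(\cD+4)z\simeq4\nu w^2\ .
\ee
So $l^4Z^2\simeq144\nu^2w^4$ and $l^4Z_{\mu\nu}Z^{\mu\nu}\simeq336\nu^2w^4$.
To first order in a perturbation $\delta L$, the free energy at fixed $T$
changes by $-V_3\int_{r_H}^\infty r^3\delta L\,dr$, evaluated on the
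unperturbed solution \cite{RSa}. This is also the change of $E$ at fixed
$\cS$. Let $\bar r$ be the GB horizon radius, used as a parameter, and
$\bar y=1+kl^2/\bar r^2$. Then
\begin{align}
\cS&=\frac{4\pi V_3\bar r^3}{\tilde\kappa^2}\big(1-4\nu+6\nu\bar y\big)\ ,\nonumber\\
E&=\frac{3V_3\bar r^4}{\tilde\kappa^2l^2}
\Big[\bar y+\nu\bar y^2
-\frac{4\tilde\kappa^2}{3l^2}(3a+7b+25c)\,\nu^2\bar y^4\Big]\ ,
\end{align}
up to terms of fourth order in the couplings.

Finally we turn to Lovelock gravity, where a statement at finite couplings is
possible. We omit the topological term. The black hole obeys $h(z)=w$ with a
polynomial $h$, and $s$ is a polynomial of the same degree $m$ as $h'$
\cite{Cai}. Take the Myers term together with any tension and any intrinsic
Lovelock terms on the brane. The junction condition is \cite{BCHM,SYC}
\be
\label{Lov}
\int_0^{\cK}h'(1+X-u^2)\,du={\cal B}(X)\ ,
\ee
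where the polynomial ${\cal B}$ comes from the brane Lagrangian.

At the horizon $1+X=y+\cK^2$. If $\tilde\cS=\cS$ on an interval of $y$, then
$\cK$ is a multiple of $s(y)$ and so has degree $m$. For $m\geq1$ the left
side of (\ref{Lov}) has degree $m(2m+1)$ in $y$, since its leading term is a
nonzero multiple of $\cK^{2m+1}$. The degree of the right side is a multiple
of $2m$, which is a contradiction. For $m=0$, $\cK$ is constant, and so is
${\cal B}$. Hence, {\it at finite couplings the only model of this class with
equal entropies is Einstein gravity with a pure tension brane}.

Eq.~(\ref{Lov}) also provides an independent check of the general formulas.
For five dimensional GB gravity with critical tension it reads
\be
\cK\big[1+2\nu(1+X)\big]-\tfrac23\nu\cK^3=1+\tfrac43\nu\ ,\qquad
\cK^2=1+X-z\ .
\ee
Expansion to second order in $X$ and $w$ gives
\be
(1+4\nu)X-\tfrac14(1-4\nu)X^2=w-\tfrac12Xw+\tfrac14w^2\ .
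\ee
This is the equality of (\ref{int}) and (\ref{vac}), exactly in $\nu$, with
$\lambda=1/(1+4\nu)$. To first order one also finds
$\cR=1-16c\kappa^2k/r_H^2$, in agreement with \cite{OS} and with
(\ref{inverse}).

\section{Discussion}

We have compared the holographic and BH entropies in a general HD gravity.
Most of their difference depends on the brane action and can be removed by
local brane terms. One number cannot be removed, namely $\gamma-1$. In five
dimensions it is the relative difference of the central charges. This
explains why the squares of the scalar and Ricci curvatures were harmless in
\cite{NOO1}, while the Riemann tensor square was not in \cite{NOO}. Together
with the Newton constants, the same number fixes the leading trace of the
effective brane matter.

Apart from the Lovelock statement, the results concern formal series in the
couplings, and we make no claim about convergence. They apply to boundary
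terms satisfying (\ref{adm}), with $H$ and $V$ taken from the induced metric.
The critical value of the tension is essential. At first order a detuned
tension shifts $\cR$ by a constant, and together with a change of $\lambda$
this could cancel both discrepancies in (\ref{ratio}). Equality of the
entropies is also a weaker statement than the Cardy-Verlinde formula, which
we have not claimed to restore.

The derivation of (\ref{master}) uses only the variational principle and the
conserved charge. It would be natural to try it for charged black holes and
for de Sitter branes, and to see which constants take the place of $\gamma$
there.

\appendix

\section{Construction of the boundary term}

We show that every action (\ref{action}) has an admissible $B$. We work
modulo total derivatives on the brane, and put
$\pi^{ij}=-\frac12\sqrt{-\hat q}\,\Pi^{ij}$. Suppose that
\be
\label{ind}
\theta+\delta(\sqrt{-q}\,B)=\pi^{ij}\delta\hat q_{ij}+\cO(\epsilon^m)\ ,
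\ee
with $\hat q$ as required in section III. For $m=1$ this holds with the
Gibbons-Hawking term.

In Gaussian coordinates, $\theta$ is linear in the variations of $q_{ij}$ and
of its normal derivatives. On solutions these derivatives are local tensors.
At lowest order, $\Pi_{ij}$ is an invertible linear function of $\chi_{ij}$.
After integration by parts, the remainder in (\ref{ind}) therefore takes the
form
\be
\epsilon^m\big(\alpha^{ij}\delta q_{ij}+\beta_{ij}\delta\pi^{ij}\big)
+\cO(\epsilon^{m+1})
\ee
with local coefficients.

At lowest order the Codazzi and Gauss constraints state that
$D_i\Pi^{ij}=0$, and that $\Pi^i_i$ is a multiple of $\bar R$ up to quadratic
terms. Reordering derivatives also produces only quadratic terms. So we can
write
\be
\beta_{ij}=\beta'_{ij}[q]+\varphi(D^2)\Pi_{ij}+\beta''_{ij}\ ,
\ee
where $\beta'$ is intrinsic, $\varphi$ is a polynomial, and $\beta''$ is at
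least quadratic in the small tensors.

The operator $\varphi(D^2)$ is self-adjoint. Up to further terms of the form
$\alpha^{ij}\delta q_{ij}$, we therefore have
\be
\beta_{ij}\delta\pi^{ij}
=\delta\Big[\Big(\beta'_{ij}+\tfrac12\varphi(D^2)\Pi_{ij}+\beta''_{ij}\Big)\pi^{ij}\Big]
-\pi^{ij}\delta\beta''_{ij}\ .
\ee
The total variation is cancelled by a change of $B$. The last term is
absorbed by $\hat q\to\hat q-\epsilon^m\beta''$, which keeps $\hat q-q$
quadratic. The terms $\alpha^{ij}\delta q_{ij}$ are absorbed by
$\pi\to\pi+\epsilon^m\alpha$. This gives (\ref{ind}) with $m+1$ in place of
$m$.

On the flat brane the resulting $\Pi^{ij}$ is a constant multiple of
$q^{ij}$. It is set to zero by adding a multiple of $\sqrt{-\hat q}$ to the
brane Lagrangian. This completes the construction.

\end{document}
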